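\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\mathcal{#1}}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Corollary}{\sc Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On mutually orthogonal submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-free Hilbert module of rank one is irreducible. Douglas asked whether its submodules must be irreducible too, and whether two non-zero submodules can be orthogonal. We exhibit a scalar weighted shift, contractive and bounded below, which has the Bergman shift of infinite multiplicity as a restriction. We then construct, over each ball algebra, a quasi-free module of rank one in which every von Neumann algebra with separable predual is the reducing algebra of some submodule. For essentially reductive modules over the disk algebra, the algebras that occur are exactly the products of matrix algebras.
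\end{abstract}

\maketitle

\section{Introduction}

The Hardy and Bergman spaces on the unit ball $\B^n$ of $\C^n$ are the basic examples of quasi-free Hilbert modules of rank one over the ball algebra $A(\B^n)$. On a module of this kind every module map is multiplication by a holomorphic function. Hence the module is irreducible: it is not the orthogonal sum of two non-zero submodules (cf.\ \cite{CD,CS}). The argument does not apply to its submodules, which need not have rank one.

By Beurling's theorem, any two non-zero submodules of $H^2(\D)$ have a non-zero intersection. The Bergman module $L^2_a(\D)$ is different. Apostol, Bercovici, Foias and Pearcy \cite{ABFP} showed that it has submodules $\cl M$ for which the index $\dim \cl M/z\cl M$ takes any prescribed value. Hedenmalm \cite{H} obtained index two by adding two submodules which lie at a positive angle, and Borichev \cite{B} constructed submodules of prescribed index in many other spaces. In the Bergman module, however, the angle is never a right angle. Indeed, if $x$ and $y$ generate orthogonal submodules, then $x\bar y\,dA$ annihilates all polynomials in $z$ and $\bar z$, so $x$ or $y$ is zero.

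Douglas (\cite{D}, Section 1.5, Question 3) asked whether every submodule of a quasi-free module of rank one over $\B^n$ is irreducible, at least when the submodule is finitely generated. In the remark which follows that question he notes that two non-zero submodules cannot be orthogonal when the module is subnormal, and that even this is unknown in general. We know of no earlier example of such a pair. To measure reducibility, we attach to a Hilbert module $\cl M$ its \emph{reducing algebra} $\cl V(\cl M)$, the von Neumann algebra of operators which commute with the module action and with its adjoint. Thus a non-zero $\cl M$ is irreducible exactly when $\cl V(\cl M)=\C$.

We obtain three results. First, an explicit scalar weighted shift, whose weights are $1$ and $2^{-11}$, has an invariant subspace on which it is unitarily equivalent to the Bergman shift of infinite multiplicity. Second, for each $n\ge1$ there is a single quasi-free module of rank one over $A(\B^n)$ in which every von Neumann algebra with separable predual occurs as $\cl V(\cl M)$ for a submodule $\cl M$. This module has reducible submodules with two generators, so the answer to Douglas's question is negative in every dimension. Third, for essentially reductive modules over $A(\D)$ the algebras which occur are precisely the finite or countable products of matrix algebras. All of them occur in one weighted shift which is similar to a subnormal operator.

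The main step is a fixed point argument in an algebra of block matrices. To pass from the disk to the ball we use the representation, due to Douglas and Sarkar \cite{DS}, of a module with a pure isometric module map by operator-valued analytic Toeplitz operators. Reducing algebras are computed with the moment argument used for rigidity theorems in \cite{Ri} and \cite{DS}.

Throughout, Hilbert spaces are complex and separable, and submodules are closed. We call a Hilbert space $\cl R$ of holomorphic functions on $\B^n$ a \emph{quasi-free module of rank one} if:

(1) $A(\B^n)$ is a dense subspace of $\cl R$, and the point evaluations are locally uniformly bounded;

(2) $\|\varphi f\|\le\|\varphi\|_\infty\|f\|$ for $\varphi$ in $A(\B^n)$ and $f$ in $\cl R$; and

(3) if $f$ in $\cl R$ vanishes at $\omega$ in $\B^n$, then $f=\sum_i(z_i-\omega_i)f_i$ with each $f_i$ in $\cl R$.

Conditions (1) and (2) make up the definition in \cite{DM}. Condition (3) says that $\dim\cl R/I_\omega\cl R=1$, where $I_\omega$ is the ideal of polynomials vanishing at $\omega$ and no closure is taken. Our examples are therefore quasi-free in both of the senses used in \cite{D}.

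Given a positive sequence $w=(w_m)_{m\ge0}$ and a Hilbert space $\cl E$, let $H^2_w(\cl E)$ be the space of power series $F=\sum F_mz^m$ with coefficients in $\cl E$ for which $\|F\|_w^2=\sum w_m\|F_m\|^2$ is finite. We omit $\cl E$ when it is $\C$. Multiplication by $z$ on $H^2_w$ is the weighted shift with weights $(w_{m+1}/w_m)^{1/2}$. We say that $w$ is \emph{admissible} if it is non-increasing, tends to $0$, and
\[
\lim_{k\to\infty}\Big(\sup_m \frac{w_m}{w_{m+k}}\Big)^{1/k}=1 .
\]
The Bergman weight $\beta_m=1/(m+1)$ is admissible. We shall need the following standard facts.

\begin{Lemma}\label{basic}
Let $w$ be admissible. The elements of $H^2_w(\cl E)$ are holomorphic on $\D$, and evaluation is locally uniformly bounded. Multiplication by $\Phi$ in $H^\infty_{\cl L(\cl E)}(\D)$ has norm at most $\|\Phi\|_\infty$. If $F$ is in $H^2_w(\cl E)$ and $\lambda$ is in $\D$, then $(F-F(\lambda))/(z-\lambda)$ is in $H^2_w(\cl E)$. In particular, $H^2_w$ is a quasi-free module of rank one over $A(\D)$.
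\end{Lemma}

\begin{proof}
The first assertion holds because $w_m^{1/m}\to1$. If $\Pi_m$ denotes truncation at degree $m$, then
\[
\|F\|_w^2=\sum_m(w_m-w_{m+1})\|\Pi_mF\|^2_{H^2},\qquad \Pi_m(\Phi F)=\Pi_m(\Phi\,\Pi_mF),
\]
which gives the second. The backward shift $L$ satisfies $\|L^k\|^2=\sup_m w_m/w_{m+k}$, so its spectral radius is $1$. The difference quotient is $L(I-\lambda L)^{-1}F$.
\end{proof}

\section{Weighted Shift Case}

We use weights which are constant on blocks and drop sharply from one block to the next. The norm is then determined by the coefficients at the ends of the blocks, and these can be prescribed almost freely.

Let $t=(t_i)_{i\ge1}$ be a sequence of positive integers with $t_1=1$. For $a\ge0$ put
\[
\Gamma_a=\{(m,i)\colon\ m\ge0,\ i\ge1,\ 2^a\le m+t_i<2^{a+1}\}.
\]
A sequence $(b_j)_{j\ge0}$ of non-negative integers is \emph{adapted to} $t$ if $b_0=0$, $|b_j-b_{j-1}|\le1$ for $j\ge1$, and the set $J_a=\{j\colon b_j=a\}$ has the same cardinality as $\Gamma_a$ for every $a$. Given such a sequence, set
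\[
\varepsilon=2^{-11},\qquad s_j=2^{b_j+1},\qquad N_{-1}=-1,\qquad N_j=N_{j-1}+s_j,
\]
and define the \emph{associated weight} by
\[
w_m=\varepsilon^{2j}\quad\text{for}\quad N_{j-1}<m\le N_j .
\]
With $h_j=(1-\varepsilon^2)\varepsilon^{2j}$ we have $w_m=\sum_{N_j\ge m}h_j$. Writing $[x]_m$ for the $m$-th coefficient of a power series $x$, we obtain
\begin{equation}\label{defect}
\|x\|_w^2=\sum_{k\ge0}\sum_{j\ge0}h_j\,\big|[z^kx]_{N_j}\big|^2 .
\end{equation}
This is the familiar formula which recovers the norm from the defect operator of a stable contraction (cf.\ \cite{SNF}).

Let $\cl P$ be the space of finitely supported sequences $f=(f_i)_{i\ge1}$ of polynomials $f_i=\sum_mf_{m,i}z^m$. We give it the two norms
\[
\|f\|_t^2=\sum_{m,i}\frac{|f_{m,i}|^2}{m+t_i},\qquad
\|f\|_{\cl D}^2=\sum_{m,i}\frac{|f_{m,i}|^2}{(m+t_i)(m+t_i+1)} .
\]
A telescoping sum shows that
\begin{equation}\label{tele}
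\|f\|_t^2=\sum_{k\ge0}\|z^kf\|_{\cl D}^2 .
\end{equation}
Let $\cl D$ be the completion of $\cl P$ in the second norm, and let $P_a$ be the projection of $\cl D$ onto the coordinates in $\Gamma_a$. The backward shift $L$, given by $(Lf)_{m,i}=f_{m+1,i}$, is bounded on $\cl D$. Since $(b_j)$ is adapted to $t$, we can fix a unitary $U\colon\cl D\to\ell^2(\Z_+)$ which carries $P_a\cl D$ onto $\ell^2(J_a)$ for every $a$.

For an operator $Y$ on $\cl D$ put
\[
y_d=\sup_{a-b=d}\|P_bYP_a\|,\qquad \|Y\|_{\cl W}=\sum_{d\in\Z}2^{|d|}y_d .
\]
Each block diagonal has operator norm $y_d$, and the weight $2^{|d|}$ is submultiplicative. Hence every block matrix with $\|Y\|_{\cl W}<\infty$ defines a bounded operator, and these operators form a Banach algebra $\cl W$ with isometric involution and with $\|I\|_{\cl W}=1$. We write $Y=Y_-+Y_0+Y_+$ for the splitting according to the sign of $d=a-b$. Note that $(Y_+)^*=(Y^*)_-$.

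For $Y$ in $\cl W$ define $\Lambda Y$ by
\begin{equation}\label{Lam}
(U(\Lambda Y)f)_j=(UYL^{s_j}f)_{j-1},\qquad j\ge0,
\end{equation}
where the right side is read as $0$ for $j=0$.

\begin{Lemma}\label{leak}
For $Y$ in $\cl W$ we have $\Lambda Y=(\Lambda Y)_+$ and $\|\Lambda Y\|_{\cl W}\le144\|Y\|_{\cl W}$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the isometry of $\cl D$ which corresponds under $U$ to the forward shift on $\ell^2(\Z_+)$. Since $|b_j-b_{j-1}|\le1$, we have $P_b\Sigma P_{b'}=0$ unless $|b-b'|\le1$. Thus, with $s=2^{b+1}$,
\begin{equation}\label{blocks}
P_b(\Lambda Y)P_a=\sum_{|b'-b|\le1}\ \sum_{a'}P_b\Sigma\,(P_{b'}YP_{a'})\,(P_{a'}L^sP_a).
\end{equation}
The operator $L^s$ either annihilates the coordinate vector with $m+t_i=p$, or sends it to the one with the same $i$ and $m+t_i=p-s\ge1$. In the latter case it multiplies its norm by at most $p/(p-s)$. Therefore
\[
\|P_{a'}L^sP_a\|\le2^{a-a'+1},
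\]
and this block vanishes unless $a\ge b+1$ and $a'\le a$. In particular $\Lambda Y=(\Lambda Y)_+$. Moreover, if $a\ge b+2$, then $p-s\ge2^{a-1}$, so only $a'=a$ and $a'=a-1$ occur.

Put $d=a-b$ and $e=a'-b'$. After multiplication by $2^d$, the corresponding term of \eqref{blocks} has norm at most $2^{d+a-a'+1}y_e$.

If $d=1$, then $a-a'\le2-e$, and this bound is at most $16\cdot2^{|e|}y_e$. Each $e$ arises from at most three pairs $(b',a')$, so this diagonal contributes at most $48\|Y\|_{\cl W}$.

If $d\ge2$, then $a-a'\le1$ and $d\le e+2$, and the bound is again at most $16\cdot2^{|e|}y_e$. There are six choices of $(b'-b,a'-a)$, and for each of them $e-d$ is constant. These diagonals together contribute at most $96\|Y\|_{\cl W}$.
\end{proof}

The next lemma is the heart of the construction.

\begin{Lemma}\label{fix}
There are an isometry $V\colon\cl D\to\ell^2(\Z_+)$ and an operator $B\colon\cl D\to\ell^2(\Z_+)$ such that $(Bf)_j$ depends only on the coefficients $f_{m,i}$ with $m<s_j$, and
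\begin{equation}\label{rec}
(Vf)_j=(Bf)_j+\varepsilon\,(VL^{s_j}f)_{j-1},\qquad j\ge0 .
\end{equation}
\end{Lemma}

\begin{proof}
For $Y$ in $\cl W$ put $Z(Y)=\varepsilon\Lambda(I+Y)$ and
\[
\Omega(Y)=Z(Y)-Z(Y)^*-(Y^*Y)_--\tfrac12(Y^*Y)_0 .
\]
If $Y$ and $Y'$ have $\cl W$-norm at most $1/4$, then Lemma \ref{leak} gives
\[
\|\Omega(Y)\|_{\cl W}\le360\,\varepsilon+\tfrac1{16}<\tfrac14,\qquad
\|\Omega(Y)-\Omega(Y')\|_{\cl W}\le\big(288\,\varepsilon+\tfrac12\big)\|Y-Y'\|_{\cl W}.
\]
So $\Omega$ is a strict contraction of this closed ball, and it has a fixed point $Y$.

Adding the equation $Y=\Omega(Y)$ to its adjoint gives $Y+Y^*=-Y^*Y$. Hence $V=U(I+Y)$ is an isometry. Taking positive parts in the same equation gives $Y_+=\varepsilon\Lambda(I+Y)$. By \eqref{Lam}, this is \eqref{rec} with $B=U(I+Y_0+Y_-)$. Finally, $(Bf)_j$ depends only on the vectors $P_af$ with $a\le b_j$, and $m<2^{b_j+1}=s_j$ for $(m,i)$ in these $\Gamma_a$.
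\end{proof}

\begin{Proposition}\label{embed}
Let $(b_j)$ be adapted to $t$, and let $w$ be the associated weight. There are $x_1,x_2,\dots$ in $H^2_w$ such that
\[
\Big\|\sum_if_ix_i\Big\|_w=\|f\|_t\quad\text{for all $f$ in $\cl P$.}
\]
\end{Proposition}

\begin{proof}
As $m$ runs from $0$ to $s_j-1$, the number $N_j-m$ runs through the block $(N_{j-1},N_j]$. So there are unique power series $x_i$ for which
\[
(Bf)_j=\sqrt{h_j}\,\sum_i\sum_{m<s_j}[x_i]_{N_j-m}\,f_{m,i},\qquad j\ge0,\ f\in\cl P .
\]
Put $Xf=\sum_if_ix_i$. Splitting the coefficient $[Xf]_{N_j}$ into the terms with $m<s_j$ and those with $m\ge s_j$, we find
\[
\sqrt{h_j}\,[Xf]_{N_j}=(Bf)_j+\sqrt{h_j}\,[XL^{s_j}f]_{N_{j-1}},
\]
where the last term is absent for $j=0$. Since $\sqrt{h_j}=\varepsilon\sqrt{h_{j-1}}$, comparison with \eqref{rec} and induction on $j$ show that $\sqrt{h_j}\,[Xf]_{N_j}=(Vf)_j$ for all $j$ and all $f$ in $\cl P$. Now $X$ commutes with multiplication by $z$ and $V$ is an isometry. Hence, by \eqref{defect} and \eqref{tele},
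\[
\|Xf\|_w^2=\sum_{k\ge0}\|V(z^kf)\|^2=\sum_{k\ge0}\|z^kf\|_{\cl D}^2=\|f\|_t^2. \qedhere
\]
\end{proof}

A suitable choice of $t$ and $(b_j)$ now yields our first theorem.

\begin{Theorem}\label{shift}
There is an admissible weight $w$, with every ratio $(w_{m+1}/w_m)^{1/2}$ equal to $1$ or $2^{-11}$, such that $H^2_w$ has a submodule unitarily equivalent to $L^2_a(\D)\otimes\ell^2$.
\end{Theorem}

\begin{proof}
Take $t_i=1$ for all $i$, so that the completion of $\cl P$ in the norm $\|\cdot\|_t$ is $L^2_a(\D)\otimes\ell^2$. Let $(b_j)$ be the sequence
\[
0,1,\quad 0,1,2,1,\quad 0,1,2,3,2,1,\quad\dots
\]
whose $k$-th run rises from $0$ to $k$ and descends to $1$. All the sets $\Gamma_a$ and $J_a$ are infinite, so $(b_j)$ is adapted to $t$. Proposition \ref{embed} provides the submodule.

It remains to check that $w$ is admissible. The $k$-th run has $2k$ terms, so $q$ consecutive terms of $(b_j)$ meet at most $\sqrt q+2$ runs. For fixed $a$, each run has at most $2a+1$ terms not exceeding $a$. Hence the average of $q$ consecutive numbers $s_j$ tends to infinity with $q$, uniformly in their position. It follows that an interval of length $k$ contains $o(k)$ of the points $N_j$, uniformly in its position. Therefore $\sup_mw_m/w_{m+k}=e^{o(k)}$.
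\end{proof}

Some decay of the weight is unavoidable. If a non-increasing weight has a positive limit, then $H^2_w$ is $H^2(\D)$ with an equivalent norm, and any two non-zero submodules intersect non-trivially.

\section{Submodules over the Ball}

We now carry the example to several variables. Fix a non-constant inner function $u$ on $\B^n$; such functions exist by the theorem of Aleksandrov \cite{A} and L{\o}w \cite{L}. For $n=1$ we take $u=z$. In this section the variable in the disk is $\lambda$.

Since $|u|<1$ on $\B^n$, multiplication by $u$ is a pure isometry on $H^2(\B^n)$. Put $\cl E=H^2(\B^n)\ominus uH^2(\B^n)$. By the Wold decomposition, the map
\begin{equation}\label{Psi}
\Psi\Big(\sum_k\lambda^ke_k\Big)=\sum_ku^ke_k
\end{equation}
is a unitary from $H^2_{\cl E}(\D)$ onto $H^2(\B^n)$. As in \cite{DS}, for each $\varphi$ in $H^\infty(\B^n)$ the operator $\Psi^*M_\varphi\Psi$ commutes with the shift. It is therefore multiplication by a function $\Phi_\varphi$ in $H^\infty_{\cl L(\cl E)}(\D)$ with $\|\Phi_\varphi\|_\infty=\|\varphi\|_\infty$. Observe that $\Phi_u(\lambda)=\lambda I$.

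We keep these symbols and replace $H^2_{\cl E}(\D)$ by $H^2_w(\cl E)$. The proof below uses the solution of Gleason's problem (\cite{Ru}, Section 6.6): for $p=2$ and $p=\infty$, a function in $H^p(\B^n)$ which vanishes at $\omega$ has the form $\sum_i(z_i-\omega_i)g_i$ with each $g_i$ in $H^p(\B^n)$.

\begin{Proposition}\label{transfer}
Let $w$ be admissible. Formula \eqref{Psi} defines a one-to-one map of $H^2_w(\cl E)$ into the holomorphic functions on $\B^n$. Its range $\cl R_w$, with the norm of $H^2_w(\cl E)$, is a quasi-free module of rank one. Multiplication by $\varphi$ in $H^\infty(\B^n)$ on $\cl R_w$ corresponds to multiplication by $\Phi_\varphi$ on $H^2_w(\cl E)$.
\end{Proposition}

\begin{proof}
The value $(\Psi F)(z)$ is the value at $z$ of the function $F(u(z))$ in $H^2(\B^n)$. By Lemma \ref{basic}, the series converges locally uniformly and the functionals $F\mapsto(\Psi F)(z)$ are locally uniformly bounded. The space $H^2_{\cl E}(\D)$ is continuously and densely contained in $H^2_w(\cl E)$. So the identity $\Psi(\Phi_\varphi F)=\varphi\Psi F$ extends to $H^2_w(\cl E)$. Once $\Psi$ is known to be one-to-one, (1) follows from the density of $A(\B^n)$ in $H^2(\B^n)$, and (2) follows from Lemma \ref{basic}.

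For $F$ in $H^2_w(\cl E)$ and $\alpha$ in $\D$, Lemma \ref{basic} also gives
\begin{equation}\label{div}
\Psi F=F(\alpha)+(u-\alpha)\Psi G\quad\text{for some $G$ in $H^2_w(\cl E)$.}
\end{equation}
Suppose that $\Psi F$ vanishes at $\omega$, and take $\alpha=u(\omega)$. Then the function $F(\alpha)$ in $H^2(\B^n)$ and the function $u-\alpha$ in $H^\infty(\B^n)$ both vanish at $\omega$. Solving Gleason's problem for each of them gives (3).

To see that $\Psi$ is one-to-one we use Frostman's argument. Put $u_\alpha=(u-\alpha)/(1-\bar\alpha u)$. If $\sigma$ and $dA$ are the normalized measures on the sphere and the disk, then
\[
\int_\D\int_{\partial\B^n}\log|u_\alpha(r\zeta)|\,d\sigma(\zeta)\,dA(\alpha)
=-\frac12\int_{\partial\B^n}\big(1-|u(r\zeta)|^2\big)\,d\sigma(\zeta),
\]
which tends to $0$ as $r\to1$. The circular means of $\log|u_\alpha|$ on each complex line through $0$ are non-positive and increase with $r$. Hence, for almost every $\alpha$, these means tend to $0$ on almost every line. That is, almost every slice function of $u_\alpha$ is a Blaschke product.

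Fix such an $\alpha$ and suppose that $\Psi F=0$. By \eqref{div}, the quotient $F(\alpha)/u_\alpha$ is holomorphic on $\B^n$. Division by a Blaschke product preserves the $H^2$-norm on each slice, so integration over the slices shows that the quotient is in $H^2(\B^n)$. Thus $F(\alpha)$ lies in $(u-\alpha)H^2(\B^n)$. Transferring this to $H^2_{\cl E}(\D)$, we see that the constant function $F(\alpha)$ is divisible by $\lambda-\alpha$, and so $F(\alpha)=0$. This holds for almost every $\alpha$, whence $F=0$.
\end{proof}

\begin{Theorem}\label{ball}
For each $n\ge1$ there is a quasi-free module $\cl R$ of rank one over $A(\B^n)$ with the following property. For every von Neumann algebra $\cl N$ with separable predual, $\cl R$ has a submodule $\cl M$ with $\cl V(\cl M)$ isomorphic to $\cl N$.
\end{Theorem}

\begin{proof}
Let $w$ be the weight of Theorem \ref{shift}, let $\cl R=\cl R_w$, and let $X\colon L^2_a(\D)\otimes\ell^2\to H^2_w$ be the isometric module map found there. Let $\cl A=H^2_\beta(\ell^2\otimes\cl E)$ be the Bergman space with values in $\ell^2\otimes\cl E$, and let $\varphi$ act on it as multiplication by $I\otimes\Phi_\varphi$.

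The isometry $X\otimes I\colon\cl A\to H^2_w(\cl E)$ intertwines the multiplications by any $\cl L(\cl E)$-valued polynomial. The multiplications by the Fej\'er means of $\Phi_\varphi$ converge strongly on both spaces, because they are uniformly bounded by Lemma \ref{basic} and converge on polynomials. So $X\otimes I$ is a module map, and $\cl A$ is unitarily equivalent to a submodule of $\cl R$. It suffices to find $\cl M$ inside $\cl A$.

We may assume that $\cl N$ acts on $\ell^2$. Choose projections $p_1,p_2,\dots$ which generate the commutant $\cl N'$. Put $\alpha_k=1-2^{-k}$, let $\theta$ be the Blaschke product with these zeros, and set
\[
\cl M=\{F\in\cl A\colon\ F(\alpha_k)\in p_k\ell^2\otimes\cl E\ \text{ for all }k\}.
\]
This is a submodule which contains $\theta\cl A$. Using $\theta/(\lambda-\alpha_k)$, we see that its values at $\alpha_k$ fill $p_k\ell^2\otimes\cl E$. For $Y$ in $\cl N$, the constant operators $Y\otimes I$ and $Y^*\otimes I$ preserve $\cl M$ and commute with the module action. This embeds $\cl N$ in $\cl V(\cl M)$.

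Conversely, let $W$ be a unitary in $\cl V(\cl M)$. The dilations $u_r(z)=u(rz)$ are in $A(\B^n)$, and $M_{u_r}\to M_u$ strongly on $H^2(\B^n)$. So $\Phi_{u_r}(\lambda)\to\lambda I$ strongly and boundedly for each $\lambda$. By dominated convergence, $W$ commutes with multiplication by $\lambda$. Consequently, for $F$ in $\cl M$,
\[
\int_\D\lambda^j\bar\lambda^k\|(WF)(\lambda)\|^2\,dA=\int_\D\lambda^j\bar\lambda^k\|F(\lambda)\|^2\,dA,\qquad j,k\ge0 .
\]
By the Stone--Weierstrass theorem and continuity,
\begin{equation}\label{point}
\|(WF)(\lambda)\|=\|F(\lambda)\|\quad\text{for all $\lambda$ in $\D$.}
\end{equation}

For $v$ in $\ell^2\otimes\cl E$, the function $W(\theta v)/\theta$ is holomorphic and has constant norm on the connected set $\D\setminus\{\alpha_k\}$. It is therefore a constant, which we call $W_0v$. If $\theta(\lambda)\ne0$, we may apply \eqref{point} to $F-\theta F(\lambda)/\theta(\lambda)$ and obtain $(WF)(\lambda)=W_0F(\lambda)$. By continuity this holds on all of $\D$. The same reasoning applies to $W^{-1}$, so $W_0$ is unitary. Evaluation at $\alpha_k$ shows that $W_0$ commutes with $p_k\otimes I$. Since $W$ is a module map, $W_0$ also commutes with $I\otimes\Phi_\varphi(\lambda)$ for all $\varphi$ in $A(\B^n)$ and $\lambda$ in $\D$.

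A projection on $\cl E$ which commutes with all the operators $\Phi_\varphi(\lambda)$ defines a reducing submodule of the irreducible module $H^2(\B^n)$, so it is $0$ or $I$. Hence these operators generate $\cl L(\cl E)$ as a von Neumann algebra. It follows that $W_0=Y\otimes I$, where $Y$ commutes with every $p_k$ and so belongs to $\cl N$. As $\cl V(\cl M)$ is spanned by its unitaries, the embedding of $\cl N$ is onto.
\end{proof}

The module $\cl A$ is the orthogonal sum of infinitely many copies of $\cl R_\beta$. By Proposition \ref{transfer}, $\cl R_\beta$ is cyclic and quasi-free of rank one. Taking finitely many of the copies settles the finitely generated case of Douglas's question.

\begin{Corollary}
The module $\cl R$ has infinitely many mutually orthogonal non-zero submodules. For each integer $r\ge2$ it has a reducible submodule $\cl M$ with $r$ generators such that $\dim\cl M/I_\omega\cl M=r$ for all $\omega$ in $\B^n$.
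\end{Corollary}

\section{Essentially Normal Case}

A module is \emph{essentially reductive} if all its module multiplications are essentially normal. On the disk this hypothesis limits the reducing algebras, and we can determine exactly which ones remain. We begin with the restriction.

\begin{Theorem}\label{only}
Let $\cl R$ be an essentially reductive quasi-free module of rank one over $A(\D)$, and let $\cl M$ be a non-zero submodule. Then $\cl V(\cl M)$ is a finite or countable product of full matrix algebras.
\end{Theorem}

\begin{proof}
The essentially normal contraction $M_z$ has no essential spectrum in $\D$, by (3). As observed in \cite{DS}, it is then essentially unitary. Hence, if $S$ is its restriction to $\cl M$, the operator $\Delta=I-S^*S$ is compact.

Put $\cl N=\cl V(\cl M)$. The eigenspaces of $\Delta$ for its non-zero eigenvalues are finite dimensional and reduce $\cl N$. The kernel of the restriction of $\cl N$ to the $k$-th of these is $(I-q_k)\cl N$, where $q_k$ is a central projection and $q_k\cl N$ is finite dimensional. The central projection $q=I-\bigvee_kq_k$ satisfies $q\Delta=0$. So $S$ is an isometry on $q\cl M$, and it is pure because $\cl R$ consists of holomorphic functions. It is enough to show that its multiplicity is at most one, for then $q\cl N$ has dimension at most one.

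We use the isometric asymptote of $M_z$ (cf.\ \cite{SNF}). The form
\[
(f,g)_\infty=\lim_k\langle z^kf,z^kg\rangle
\]
is invariant under multiplication by $z$. By Herglotz's theorem, it agrees on polynomials with the inner product of $L^2(\mu)$ for some positive measure $\mu$ on $\T$. Since polynomials are dense in $\cl R$, we obtain a contractive module map $\Theta\colon\cl R\to L^2(\mu)$ which is isometric on $q\cl M$.

If the multiplicity exceeded one, there would be $f$ and $g$ in $q\cl M$ for which all the vectors $z^jf$ and $z^kg$ together are orthonormal. Comparing Fourier coefficients, we find that $|\Theta f|^2d\mu$ and $|\Theta g|^2d\mu$ both equal normalized Lebesgue measure, while $\Theta f\,\overline{\Theta g}\,d\mu=0$. This is impossible.
\end{proof}

For the converse we smooth out the drops in the weight. Submodules which are orthogonal for $\|x\|_w^2$ remain so for $\sum_kc_k\|z^kx\|^2_w$, and slowly decreasing coefficients $c_k$ make the shift essentially normal.

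\begin{Theorem}\label{all}
There is an admissible weight $v$ such that $H^2_v$ is essentially reductive and similar to a subnormal module, and every finite or countable product of full matrix algebras is isomorphic to $\cl V(\cl M)$ for some submodule $\cl M$ of $H^2_v$.
\end{Theorem}

\begin{proof}
Take $t=(1,2,2,3,3,3,\dots)$, in which $p$ occurs $p$ times. Each $\Gamma_a$ is finite and non-empty, so there is a non-decreasing sequence $(b_j)$ adapted to $t$. Its gaps $s_j$ are non-decreasing and tend to infinity. The associated weight $w$ is summable, since $s_j\le2^{j+1}$. Put
\[
c_k=(k+1)^{-1/2},\qquad v_m=\sum_{k\ge0}c_kw_{m+k}.
\]
Then $v_m\to0$, and
\[
0\le v_m-v_{m+1}=\sum_kc_k(w_{m+k}-w_{m+k+1})\le w_m .
\]
If $N_{j-1}<m\le N_j$, then the $s_{j+1}$ terms of $v_m$ which come from the next block have $k+1\le2s_{j+1}$. Hence $v_m\ge\varepsilon^2w_m(s_{j+1}/2)^{1/2}$, and so $v_{m+1}/v_m\to1$. Thus $v$ is admissible, and $M_z$ on $H^2_v$ is unitarily equivalent to a compact perturbation of the unilateral shift. In particular, $H^2_v$ is essentially reductive.

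Next we find the submodules. We have $\|x\|_v^2=\sum_kc_k\|z^kx\|_w^2$. So the functions $x_i$ of Proposition \ref{embed} satisfy
\[
\Big\|\sum_if_ix_i\Big\|_v^2=\sum_{m,i}\gamma_{m+t_i}|f_{m,i}|^2,\qquad
\gamma_p=\sum_{k\ge0}\frac{c_k}{p+k}=\int_0^1r^{p-1}\sum_kc_kr^k\,dr<\infty .
\]
Let $\cl G_p$ be the weighted shift module with weight $(\gamma_{p+m})_{m\ge0}$. We have shown that $H^2_v$ contains the orthogonal sum, over all $p\ge1$, of $p$ copies of $\cl G_p$. Each $\cl G_p$ is irreducible (cf.\ \cite{Sh}). The norm of $M_z$ on $\ker M_z^*$ in $\cl G_p$ is $(\gamma_{p+1}/\gamma_p)^{1/2}$, which increases strictly with $p$ by the Cauchy--Schwarz inequality. So the modules $\cl G_p$ are pairwise inequivalent. Given positive integers $r_1,r_2,\dots$, finite or infinite in number, choose distinct integers $p_k\ge r_k$. The sum over $k$ of $r_k$ copies of $\cl G_{p_k}$ then has reducing algebra $\prod_kM_{r_k}(\C)$.

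Finally, we show that $v$ is comparable to a moment sequence. Put $\kappa=-2\log\varepsilon$, and let $\psi$ be the piecewise linear function on $[0,\infty)$ with nodes $\psi(N_{j-1}+1)=-\kappa j$. It is convex, and $|\psi(m)-\log w_m|\le\kappa$. The blocks with $b_j=a$ form an interval of length at least $2^{a+1}$, on which $\psi$ agrees with an affine function $\ell_a$ of slope $-\kappa2^{-a-1}$. Let $m$ lie in the interval with index $a_0$. Then $\ell_a(m)\le\psi(m)$ for all $a$, with equality for $a=a_0$. Moreover, comparing slopes gives
\[
\ell_{a+1}(m)\le\ell_a(m)-\kappa/2\quad(a\ge a_0+1),\qquad
\ell_a(m)\le\ell_{a+1}(m)-\kappa\quad(a\le a_0-2).
\]
Hence $w_m$ is comparable to $\sum_ae^{\ell_a(m)}$, which equals $\int r^m\,d\nu(r)$ for a finite positive measure $\nu$ on $(0,1)$. It follows that $v_m$ is comparable to $\int r^m\sum_kc_kr^k\,d\nu(r)$. Thus $H^2_v$ is, with an equivalent norm, the closure of the polynomials in $L^2$ of a rotation invariant measure on $\D$.
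\end{proof}

Theorem \ref{all} shows that subnormality in Douglas's remark cannot be weakened to similarity to a subnormal module, even for an essentially normal weighted shift. Two cases are not reached by our construction. We do not know whether a hyponormal weighted shift can have two non-zero orthogonal invariant subspaces. Nor do we know whether an essentially reductive quasi-free module of rank one over $A(\B^n)$ can have a reducible submodule when $n\ge2$.

\end{document}
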